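# Stable bricks integrate: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumynin and Westaway proved that a stable restricted brick over the Lie algebra of a simply connected semisimple group integrates uniquely to the group, with some types excluded in characteristic 2. We give a half-page proof that uses no cohomology, rational maps or case analysis. It needs neither the exclusions nor the hypothesis that the module is restricted. An independent appendix proves their general obstruction theorems and corrects one clause of them.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$. Algebraic groups are affine and reduced. Let $G$ be a connected algebraic group with Lie algebra $\mathfrak g$, and let $\theta:\mathfrak g\to\mathfrak{gl}(V)$ be a finite-dimensional representation.

The module $V$ is **$G$-stable** if for every $g\in G$ there is $a\in \mathrm{GL}(V)$ such that

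$$a\,\theta(x)\,a^{-1}=\theta(\mathrm{Ad}(g)x)\qquad\text{for all }x\in\mathfrak g. \tag{1}$$

It is a **brick** if $\mathrm{End}_{\mathfrak g}(V)=k$. This is equivalent to $\mathrm{Aut}_{\mathfrak g}(V)=k^\times$, since every endomorphism becomes invertible after adding a suitable scalar.

**Theorem 1.** *Let $G$ be semisimple and simply connected, and let $(V,\theta)$ be a $G$-stable brick. Then there is a unique homomorphism of algebraic groups $\Theta:G\to\mathrm{GL}(V)$ with $d\Theta=\theta$.*

Restricted $\mathfrak g$-modules are the same as modules for the first Frobenius kernel $G_1$ [Ja, I.9.6]. In that language, $d\Theta=\theta$ says that $\Theta|_{G_1}=\theta$.

### Previous results

For simple restricted modules, the theorem goes back to Curtis [Cu]. Cline, Parshall and Scott [CPS] gave a short proof; see also [Ba]. In that case $\mathrm{End}_k(V)$ is a quotient of the enveloping algebra, so $G$ acts on it algebraically. This gives a morphism $G\to\mathrm{PGL}(V)$, which one lifts and compares with $\theta$. For a non-simple brick, the enveloping algebra no longer maps onto $\mathrm{End}_k(V)$, and this construction is unavailable.

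For bricks, the theorem is due to Rumynin and Westaway [RW, Theorem 28], whose proof is the only one I know in the literature. They assume that $V$ is restricted and, if $p=2$, that $G$ has no factor of type $A_1$, $B_2$ or $C_l$. Their proof has three stages.

1. They choose $a$ in (1) as a rational function of $g$, and correct it along $G_1$.
2. They develop a relative rational cohomology theory, in which the obstruction lies in $H^2_{Rat}(G,G_1;k^\times)$.
3. They show that this group vanishes. This uses Weil's theorem on group chunks, Steinberg's theorem on irreducible projective representations, and a case-by-case determination of when $\mathfrak g$ is perfect.

### What is new

The proof below avoids all three stages by never choosing $a$ as a function of $g$. It takes all solutions $(g,a)$ of (1) with $\det a=1$. These form a finite cover of $G$. The cover could a priori be inseparable, but differentiating (1) shows that it is central, and that is enough.

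Besides basic facts on algebraic groups, the proof uses two textbook properties of simply connected groups. Neither concerns modules, and both are proved in Section 3. The statement also improves on [RW]: it includes all types in characteristic 2, and restrictedness is a consequence rather than a hypothesis.

Groups of intertwiners are a classical tool of Clifford theory; see Cline [Cl], Donkin [Do], Parshall–Scott [PS] and Sobaje [So]. The final comparison of $d\Theta$ with $\theta$ follows the pattern of the simple case.

## 2. Proof of Theorem 1

We use the following properties of a simply connected semisimple group $G$. The first is often taken as the definition.

**(A)** *Every central isogeny onto $G$ is an isomorphism.* Here a central isogeny is a surjective homomorphism $\pi:E\to G$, with $E$ connected and $\ker\pi$ finite, such that $E$ acts trivially by conjugation on $\ker\pi$ and on $\ker d\pi$.

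**(B)** *The root spaces $\mathfrak g_\alpha$ for a maximal torus $T$ generate $\mathfrak g$ as a Lie algebra.*

**Step 1: a central isogeny.** The pairs $(g,a)\in G\times\mathrm{SL}(V)$ satisfying (1) form a closed subgroup. Let $E$ be its identity component, and let $\pi:E\to G$ be the projection.

By stability, every $g$ occurs in such a pair, since $a$ can be rescaled to have determinant 1. So $\pi(E)$ is a closed subgroup of finite index in $G$, and hence equals $G$. If $(1,a)\in E$, then $a$ commutes with $\theta(\mathfrak g)$, so it is a scalar of determinant 1. Thus $\ker\pi$ is finite and central.

Now let $(y,b)\in\mathrm{Lie}\,E$. Differentiating (1) at the identity of $E$ gives

$$[b,\theta(x)]=\theta([y,x])=[\theta(y),\theta(x)]\qquad\text{for all }x\in\mathfrak g .$$

Since $V$ is a brick,

$$b-\theta(y)\ \text{ is a scalar for every }(y,b)\in\mathrm{Lie}\,E. \tag{2}$$

Taking $y=0$ shows that $\ker d\pi$ consists of pairs $(0,\text{scalar})$, on which $E$ acts trivially. By (A), $\pi$ is an isomorphism. So $E$ is the graph of a homomorphism of algebraic groups $\Theta:G\to\mathrm{SL}(V)$.

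**Step 2: the differential.** By (2), the linear map $\lambda=d\Theta-\theta$ takes scalar values. By (1),

$$\lambda(\mathrm{Ad}(g)y)=\Theta(g)\,\lambda(y)\,\Theta(g)^{-1}=\lambda(y).$$

For $y\in\mathfrak g_\alpha$ and $g\in T$ with $\alpha(g)\ne1$, this forces $\lambda(y)=0$. So the Lie algebra homomorphisms $d\Theta$ and $\theta$ agree on every root space. By (B), they are equal.

**Step 3: uniqueness.** Suppose also that $d\Theta'=\theta$. Then $a=\Theta'(g)$ satisfies (1), so $\Theta'(g)=\chi(g)\Theta(g)$ for a scalar $\chi(g)$. The map $\chi:G\to k^\times$ is a homomorphism, and it is trivial because $G=[G,G]$. ∎

## 3. Proofs of the two standard facts

We take "simply connected" to mean that the coroots generate the cocharacter lattice $Y(T)$. We use only the basic structure theory of semisimple groups, as in [Sp, Chapters 7–8].

**Proof of (A).** The radical of $E$ lies in the finite group $\ker\pi$, so $E$ is semisimple. Choose a maximal torus $S$ of $E$ with $\pi(S)=T$. By centrality,

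$$\ker\pi\subseteq C_E(S)=S,\qquad \ker d\pi\subseteq(\mathrm{Lie}\,E)^S=\mathrm{Lie}\,S. \tag{3}$$

In particular, $d\pi$ is injective on each root space. So every root of $E$ has the form $\alpha\circ\pi$ for a root $\alpha$ of $G$. The two groups have the same dimension and rank, and hence the same number of roots. Therefore $\pi^*:X(T)\otimes\mathbb Q\to X(S)\otimes\mathbb Q$ is an isomorphism of root systems.

A root system determines its coroots [Bo, VI.1.1], so $\pi_*:Y(S)\to Y(T)$ maps the coroots of $E$ onto those of $G$. It is therefore a surjection between lattices of equal rank, and hence an isomorphism. So $\pi|_S:S\to T$ is an isomorphism, and both kernels in (3) are trivial. A bijective homomorphism with bijective differential is an isomorphism. ∎

**Proof of (B).** For each root $\alpha$, there is a homomorphism $\mathrm{SL}_2\to G$ that maps the two unitriangular subgroups to the root subgroups $U_{\pm\alpha}$ and sends $\mathrm{diag}(t,t^{-1})$ to $\alpha^\vee(t)$. The identity $[e_{12},e_{21}]=\mathrm{diag}(1,-1)$ gives $d\alpha^\vee(1)\in[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]$. These elements span $\mathrm{Lie}\,T=Y(T)\otimes k$, and $\mathfrak g=\mathrm{Lie}\,T\oplus\bigoplus_\alpha\mathfrak g_\alpha$. ∎

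## Appendix. The general obstruction theorems

Rumynin and Westaway also give a branching procedure for extending a module with soluble automorphism group, for abstract and for algebraic groups [RW, Theorems 7 and 29]. Theorem 1 no longer depends on this theory. For completeness, we prove both versions together by the classical factor-set calculation, which also underlies [Th] and [RW]. The new point here is a correction to the last assertion of those theorems.

### Setting

We are given:

- groups $L\le G$;
- a group $N$ with normal subgroups $H=H_0\supseteq\dots\supseteq H_s=1$ and abelian quotients $A_m=H_{m-1}/H_m$;
- a homomorphism $\theta:L\to N$ that centralises $H$;
- a map $f_0:G\to N$ that extends $\theta$ and is multiplicative modulo $H$.

In [RW], $N$ is the normaliser of $H$ in an ambient group, and $f_0$ is called an $(L,H)$-morph.

In the algebraic case, $G$ and $N$ are algebraic groups, $G$ is connected, and $L$ is a closed subgroup scheme. The $H_m$ are closed and connected. A "map" on $G^n$ means a rational map defined on a neighbourhood of $L^n$. Like [RW], we use two results of Rosenlicht [Ro, Theorems 3 and 10]:

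- A generically multiplicative rational map from a connected algebraic group to an algebraic group extends to a homomorphism.
- The quotient map by a closed connected soluble subgroup has a rational section. After translation, the section is defined at $1$ and sends $1$ to $1$.

Connectedness of the $H_m$ is implicit in the use of the second result in [RW], and it holds in their application to modules.

A **solution of level $m$** is a homomorphism $\varphi:G\to N/H_m$ that agrees with $\theta$ on $L$ and with $f_0$ modulo $H$. Each solution is represented by a map $G\to N$ extending $\theta$, namely $\sigma(\varphi f_0^{-1})f_0$, where $\sigma$ is a section of $H\to H/H_m$ with $\sigma(1)=1$. So solutions are exactly the classes of $(L,H_m)$-morphs over $f_0$ that extend $\theta$. There is one solution of level $0$, and those of level $s$ are the extensions sought.

For a $G$-module $A$ on which $L$ acts trivially, put $C^0(G,L;A)=A$. For $n>0$, let $C^n(G,L;A)$ consist of the maps $G^n\to A$ vanishing on $L^n$. The usual differential defines cocycles $Z^n$, coboundaries $B^n$ and cohomology $H^n(G,L;A)$.

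**Theorem 2.** *Let $\varphi$ be a solution of level $m-1$. Let $G$ act on $A=A_m$ by conjugation through $\varphi$, and let $H_\varphi$ be the stabiliser of $\varphi$ under conjugation by $H$.*

*(a) There is a class $\mathrm{Obs}(\varphi)\in H^2(G,L;A)$ that vanishes exactly when $\varphi$ lifts to a solution of level $m$.*

*(b) If lifts exist, $Z^1$ acts simply transitively on them. The $B^1$-orbits are the $H_{m-1}$-conjugacy classes, which are therefore parametrised by $H^1(G,L;A)$.*

*(c) Build a tree from the solution of level $0$, giving each node $\varphi$ one child from each $B^1$-orbit of its lifts. Then every solution is $H$-conjugate to a node. If instead one child is taken from each $H_\varphi$-orbit, every solution is $H$-conjugate to exactly one node.*

**Proof.** Choose a map $f:G\to N/H_m$ lifting $\varphi$ and extending $\theta$. Put

$$c_f(x,y)=f(x)f(y)f(xy)^{-1}\in A.$$

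This vanishes on $L^2$ and is a cocycle by associativity. The other choices of $f$ are the maps $uf$ with $u\in C^1(G,L;A)$. Writing $A$ additively,

$$c_{uf}(x,y)=u(x)+x\cdot u(y)-u(xy)+c_f(x,y)=(du+c_f)(x,y).$$

So $\mathrm{Obs}(\varphi)=[c_f]$ is well defined, and $uf$ is a homomorphism exactly when $du=-c_f$. Moreover, $a^{-1}fa=(da)f$ for $a\in A$. This proves (a) and (b).

For (c), induct on the level. Given a solution, first conjugate it so that its reduction is a node $\varphi$. Conjugating further by $H_{m-1}$, respectively $H_\varphi$, makes it a child of $\varphi$.

Finally, suppose that $h\in H$ conjugates one node of the second tree to another. By induction they have the same parent $\varphi$. Hence $h\in H_\varphi$, and the nodes coincide. ∎

### The initial map for modules

For a stable module $V$ of a normal subgroup $L$, take $H=\mathrm{Aut}_L(V)$, and let $f_0(g)$ be an isomorphism from $V$ to its twist by $g$. Every extension of $\theta$ then agrees with $f_0$ modulo $H$, so Theorem 2 finds all extensions. For abstract groups, any choice with $f_0|_L=\theta$ will do.

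For a stable indecomposable restricted $\mathfrak g$-module, take $L=G_1$. For $m\ge1$, take $H_m=1+J^m$, where $J$ is the radical of $\mathrm{End}_{\mathfrak g}(V)$. By stability, the linear equations $a\theta(x)=\theta(\mathrm{Ad}(g)x)a$ have rank independent of $g$. They therefore define a vector subbundle of $G\times\mathrm{End}_k(V)$. The $G_1$-action is a section of this bundle over $G_1$. Since $G$ is affine, it extends to a global section. That section is invertible near $1$ and serves as $f_0$.

### The correction

Theorems 7 and 29 of [RW] assert that distinct branches of the *first* tree in (c) give non-conjugate extensions. This fails in both settings, already with $L=1$ and $f_0=1$.

- Let $G=\mathbb Z/3$ and $V=\mathbb F_2^2$, with the series $\mathrm{GL}_2(\mathbb F_2)\supset\mathbb Z/3\supset1$. The two nontrivial homomorphisms $G\to\mathrm{GL}(V)$ lie on different branches, but they are conjugate.
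- Let $G=\mathbb G_a$, and let $N=H$ be the upper unitriangular $3\times3$ group, with the series $H\supset Z(H)\supset1$. The homomorphisms $t\mapsto1+te_{12}$ and $t\mapsto1+te_{12}+te_{13}$ differ by a nonzero class in $H^1(G,1;Z(H))=\mathrm{Hom}(\mathbb G_a,\mathbb G_a)$. But they are conjugate by $1+e_{23}$.

The second tree in (c) gives the correct statement.
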